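# Sawtooth fluctuation relations for driven coupled classical systems with a hidden component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuation relation for the entropy production $s$ of a driven system when a second system, statically coupled to it, is not observed. For two single-electron boxes under linear gate ramps of duration $\tau$, we prove that the logarithm of the forward-to-backward probability ratio is a sawtooth whose period is the coupling energy. Away from its jumps the error is $O((\tau+|s|)^{-1/4})$. At any fixed duration the far teeth have unit slope, whatever the rates. For general finite subsystems, slow driving produces a periodic ratio when the interaction energies are commensurate and a flat one when they are not.

## I. INTRODUCTION

The Jarzynski equality [1] and the Crooks relation [2] constrain the work done on a small system driven out of equilibrium [3], and both have been verified in single-electron circuits [4]. They presuppose that every slow degree of freedom is followed. When Mehl *et al.* [5] tracked only one of two interacting colloidal particles, the entropy production $s$ inferred from it approximately obeyed

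$$\log\frac{P(s)}{P(-s)}=\alpha s \tag{1}$$

with $\alpha\neq1$. Borrelli, Koski, Maniscalco and Pekola [6] then simulated two coupled single-electron boxes (SEBs) under time-dependent gate voltages and recorded the entropy production of one box. The left side of Eq. (1) came out non-linear and, for one protocol, partly negative and oscillating. They described it by polynomial fits and by a single-jump approximation of limited range.

Later work has taken two directions. One modifies the observed quantity or the reversed process so that an exact relation is restored [7–9]. The other asks what replaces the usual relation. For stationary states, Uhl, Pietzonka and Seifert [10] recovered Eq. (1) in the tails of the large deviation function. Kahlen and Ehrich [11] solved a driven Gaussian model in which it holds with a modified slope. The closest precedent for our result is due to Pietzonka, Zimmermann and Seifert [12]. They showed that in stationary motion on a periodic substrate, hidden variables add a periodic modulation to Eq. (1) at long times, through the dependence on the initial and final states. None of these works determines the ratio for a jump process under a time-dependent protocol.

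Here we determine it, with proofs, for the model of Ref. [6] and for general pairs of finite systems. The mechanism is that the two boxes exchange energy in quanta, as is known for Coulomb-coupled dots [13]. A measured value of $s$ is therefore compatible with only finitely many values of the work on box 1. One of these dominates, and the ratio jumps whenever the dominant value changes. The ratio is of order one, so it is invisible in the large deviation function of $s/\tau$. We use adiabatic tilted generators [14] and the Doob transform [15], both established tools. What we add are estimates of the density at an exact value of $s$, uniform from slow driving to the far tails, and the fluctuation laws that follow from them.

Section II defines the model and Sec. III states the general results. Sections IV and V apply them to the two protocols of Ref. [6], and Sec. VI concludes. The main proofs are in the appendices.

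## II. THE MODEL

We measure energies in units of $1/\beta$ and $\tau$ in units of a fixed inverse rate, and we set $u=t/\tau\in[0,1]$. The two SEBs of Ref. [6] have charges $n_1,n_2\in\{0,1\}$. Up to a state-independent term, their energy is

$$E=a(u)n_1+b(u)n_2+Kn_1n_2,\qquad K=\beta J>0, \tag{2}$$

where $a=\beta E_{C_1}(1-2n_{g_1})-Kn_{g_2}$ and $b=\beta E_{C_2}(1-2n_{g_2})-Kn_{g_1}$. A tunneling event in box $i$ that raises the energy by $\epsilon$ has rate

$$\Gamma_i(\epsilon)=\frac{1}{\beta e^2R_{T_i}}\,\frac{\epsilon}{e^{\epsilon}-1}. \tag{3}$$

More generally, we take states $x=(x_1,x_2)$, with $x_i$ a vertex of a finite connected graph, and

$$E(x,u)=A(x_1,u)+B(x_2,u)+V(x_1,x_2). \tag{4}$$

A jump moves one coordinate along an edge. Jumps of $x_1$ are called *visible*. We make two assumptions.

* **(H1)** $A$ and $B$ are $C^2$ in $u$. The rates $k_u(x,x')$ of allowed jumps are positive and $C^1$ in $u$. They obey detailed balance with respect to $\pi_u=e^{F(u)-E(\cdot,u)}$, where $F$ is the free energy. The initial law is $\pi_0$.
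* **(H2)** The ramp is monotonic: $\partial_u[A(x_1,u)-A(x_1',u)]\neq0$ for all $u$ and all adjacent $x_1,x_1'$.

By *two boxes* we mean the energy (2), with $a'\neq0$ and any rates satisfying (H1).

As in Ref. [6], the observed entropy production $S$ is the heat released in visible jumps. Summation by parts gives

$$S=W+\Omega+A(x_1(0),0)-A(x_1(1),1), \tag{5}$$

$$W=\int_0^1\partial_uA(x_1(u),u)\,du,\qquad \Omega=\sum_{\rm jumps}\omega(x,x').$$

Here $\omega(x,x')=V(x)-V(x')$ for a visible jump and $\omega=0$ otherwise. The work $W$ is confined to $[w_-,w_+]$, where $w_\pm$ are the integrals over $u$ of the maximum and minimum of $\partial_uA$.

By absorbing static terms in $A$ and $B$, we arrange that $V(o_1,\cdot)=V(\cdot,o_2)=0$ for some reference state $(o_1,o_2)$. Let $\mathcal V$ be the additive group generated by the values of $V$, so that $\Omega\in\mathcal V$. The loop

$$(o_1,o_2)\to(x_1,o_2)\to(x_1,x_2)\to(o_1,x_2)\to(o_1,o_2) \tag{6}$$

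has $\Omega=V(x_1,x_2)$. Hence every element of $\mathcal V$ is realized by a loop, based at any chosen state.

We assume that the subsystems interact, meaning $\mathcal V\ne\{0\}$. Then either $\mathcal V=K\mathbb Z$ for some $K>0$, which we call the *commensurate* case, or $\mathcal V$ is dense in $\mathbb R$. For two boxes, (6) is the four-state cycle and $\mathcal V=\beta J\mathbb Z$. In every case

$$S-W\in\mathcal C:=\mathcal V+\{A(x_1,0)-A(x_1',1)\}_{x_1,x_1'}. \tag{7}$$

## III. NON-EQUILIBRIUM FLUCTUATION RELATIONS

### A. Absence of an effective temperature

Let $P$ and $\tilde P$ be the densities of $S$ in the forward and backward experiments. We omit the atom at $S=0$ produced by runs with no visible jump. Our object is

$$f(s)=\log\frac{P(s)}{\tilde P(-s)}.$$

The total entropy production is $\sigma=\int_0^1 g(x(u),u)\,du$, with $g=\partial_uE-F'(u)$. Reversing a trajectory multiplies its weight by $e^{-\sigma}$ and changes the sign of $S$. This gives the standard identity [16]

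$$e^{-f(s)}=\langle e^{-\sigma}\,|\,S=s\rangle. \tag{8}$$

It follows that $|f|\le\int_0^1\max_x|g|\,du$. On the other hand, $S$ has unbounded support, because a loop with $\Omega\neq0$ can be repeated any number of times. So **$f(s)=\alpha s$ cannot hold with any $\alpha\ne0$, for any duration and any non-zero interaction.** This settles the absence of an effective temperature inferred numerically in Ref. [6].

### B. The main theorem

Define the tilted matrix

$$M_u(x,x')=k_u(x,x')e^{\chi\omega(x,x')},\qquad M_u(x,x)=-\sum_{x'}k_u(x,x')+\theta\,\partial_uA+\zeta g. \tag{9}$$

Let $\lambda_u$ be its Perron eigenvalue, with positive left and right eigenvectors $l_u$ and $r_u$. Let $p_u\propto l_ur_u$ be the associated probability vector, and put $\Lambda(\theta,\chi,\zeta)=\int_0^1\lambda_u\,du$. We define

$$I_j(w)=\sup_{\theta,\chi}\,[\theta w+\chi j-\Lambda(\theta,\chi,0)],\qquad \Phi_j(w)=\partial_\zeta\Lambda=\int_0^1\langle g\rangle_{p_u}du. \tag{10}$$

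Here $\Phi_j$ is evaluated at $\zeta=0$ and at the maximizing $(\theta,\chi)$, which exists and is unique for $w_-<w<w_+$ (Lemma 1).

The convex function $I_j$ is the cost of doing work $w$ while carrying a mean energy current $j$ between the subsystems. The function $\Phi_j$ is the total entropy production of the runs that do so. We write $w_j^*$ for the minimizer of $I_j$.

Given $s$ and $\tau$, set

$$j=s/\tau,\qquad T=\tau+|s|.$$

Call $w$ a *candidate* if $s-w\in\mathcal C$. In the commensurate case the candidates form a discrete set. We call $s$ *$\kappa$-regular* if one candidate $\hat w$ is the cheapest by a margin $\kappa$. Precisely, the $\kappa$-neighborhood of the interval $\{w:I_j(w)\le I_j(\hat w)\}$ must lie in $(w_-,w_+)$ and contain no candidate other than $\hat w$.

**Theorem.** *Assume (H1) and (H2), and fix $\kappa,\tau_0,j_0>0$.*

*(a) In the commensurate case there are constants $C$ and $T_0$ such that*

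$$|f(s)-\Phi_j(\hat w)|\le C\,T^{-1/4} \tag{11}$$

*whenever $\tau\ge\tau_0$, $T\ge T_0$, $|j|\le j_0$ and $s$ is $\kappa$-regular. For two boxes, the restriction $|j|\le j_0$ can be dropped.*

*(b) If $\mathcal V$ is dense, then*

$$\sup_{|s|\le j_0\tau}|f(s)-\Phi_j(w_j^*)|\to0\qquad(\tau\to\infty).$$

The proof is in Appendices I–III. It is unchanged if a function of $x_1(0)$ and $x_1(1)$, such as a system entropy, is added to $S$ and subtracted in the backward run. Such a term only shifts the cosets that make up $\mathcal C$.

### C. Slow driving

Fix $s$ and let $\tau\to\infty$, so that $j\to0$. At $j=0$ the maximizer has $\chi=0$, because $\Lambda$ is even in $\chi$. At $w_0^*$ it also has $\theta=0$, so $p_u=\pi_u$ and $\Phi_0(w_0^*)=0$. By Lemma 1, $I_j$ and $\Phi_j$ are smooth in $(w,j)$, so regularity at $j=0$ persists for small $j$. The theorem then gives a dichotomy.

**Corollary 1.** *If $\mathcal V$ is dense, then $f(s)\to0$ for every $s$. If $\mathcal V=K\mathbb Z$, then $f(s)\to\Phi_0(\hat w(s))$ for every $s$ that is regular at $j=0$. This limit has period $K$. It vanishes on the comb $\mathcal C+w_0^*$, where its slope is*

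$$\alpha_0=\frac{\partial_\theta\partial_\zeta\Lambda}{\partial_\theta^2\Lambda}\bigg|_{0}=\frac{\int_0^1G_u(\partial_uA,\partial_uE)\,du}{\int_0^1G_u(\partial_uA,\partial_uA)\,du}. \tag{12}$$

Here $G_u(\phi,\psi)=\int_0^\infty{\rm Cov}[\phi(0),\psi(t)]\,dt$, taken in equilibrium at frozen $u$.

For example, couple box 1 to two hidden boxes with strengths $J$ and $J'$. If $J/J'=p/q$ in lowest terms, the limit has period $\beta J'/q$. If $J/J'$ is irrational, the limit is zero.

### D. Far tails at finite duration

For two boxes, write $\Delta a=a(1)-a(0)$, and define $\Delta b$ and $\Delta F$ likewise. Put $D=|\Delta a|$, which equals $w_+-w_-$. Since $\partial_\theta\Lambda=w$ at the maximizer,

$$\varphi_j(d):=\Phi_j\!\left(\tfrac{\Delta a}{2}+d\right)=\sigma_\infty+d+\int_0^1b'(u)\left(\langle n_2\rangle_{p_u}-\tfrac12\right)du, \tag{13}$$

where $\sigma_\infty=\frac12(\Delta a+\Delta b)-\Delta F$. Introduce the comb

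$$\mathcal C_0=\mathcal C+\tfrac{\Delta a}{2}=\left\{\pm\tfrac{a(0)+a(1)}2,\ \pm\tfrac D2\right\}+K\mathbb Z. \tag{14}$$

Let $d(s)$ be $s$ minus the nearest point of $\mathcal C_0$. Call $s$ *$\kappa$-separated* if it lies at least $\kappa$ from every midpoint between consecutive comb points and $|d(s)|\le D/2-\kappa$. We take $\kappa$ smaller than the comb spacings. If $D>K$, the last condition is automatic for small $\kappa$.

**Corollary 2.** *For two boxes and any fixed $\tau>0$, as $|s|\to\infty$ through $\kappa$-separated values,*

$$f(s)=\sigma_\infty+d(s)+O(|s|^{-1/4}). \tag{15}$$

The proof is in Appendix III. The Crooks relation thus reappears in the tails with slope exactly one, but with $s$ reduced modulo the comb. The limit does not depend on the rates, the duration or the shape of the ramp. It is bounded and non-constant, so no polynomial can represent $f$.

### E. The Jarzynski average

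Since $S-\Omega$ is bounded, Lemma 2 gives the adiabatic counting-statistics formula of Ref. [14] with a remainder bounded uniformly in $\tau$:

$$\log\langle e^{-S}\rangle=\tau\Lambda(0,-1,0)+O(1). \tag{16}$$

The coefficient is positive, because $\Lambda(0,\chi,0)$ is even, strictly convex and zero at $\chi=0$.

For two boxes, only the two full cycles contribute $\chi$-dependent terms to the characteristic polynomial of $M_u$. Hence $\lambda_u(0,-1,0)$ is the positive root of

$$\lambda(\lambda+\gamma_1)(\lambda+\gamma_2)(\lambda+\gamma_3)=4\Pi_u\sinh^2(K/2).$$

Here the $\gamma_i$ are the relaxation rates at frozen $u$, and $\Pi_u$ is the product of the rates around the cycle. The deviation from unity reported in Ref. [6] therefore grows exponentially with $\tau$, at a rate quadratic in $J$ for weak coupling.

## IV. SINGLE DRIVE

We now take the rates (3) with arbitrary resistances, and the protocol $n_{g_1}=u$, $n_{g_2}=1/2$. We assume $J<2E_{C_1}$. Then

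$$a'=-D=-2\beta E_{C_1},\qquad b'=-K,\qquad \mathcal C_0=\{K/2,\pm\beta E_{C_1}\}+K\mathbb Z.$$

The map $(n_1,n_2,u)\mapsto(1-n_1,1-n_2,1-u)$ preserves the rates and the orientation of the cycle. It changes the signs of $g$ and of $a'(n_1-\frac12)$. Consequently $\tilde P=P$ and $\sigma_\infty=0$. Moreover, $I_j(\Delta a/2+d)$ is even in $d$ and $\varphi_j$ is odd.

The cheapest candidate therefore corresponds to the nearest comb point, and every $\kappa$-separated $s$ is regular with margin $\kappa/2$. For all such $s$ and all $\tau\geq\tau_0$, the theorem gives, as $\tau+|s|\to\infty$,

$$\boxed{\ \log\frac{P(s)}{P(-s)}=\varphi_{s/\tau}\big(d(s)\big)+O\big((\tau+|s|)^{-1/4}\big).\ } \tag{17}$$

The teeth are never flat. Indeed, Eq. (13) gives $|\varphi_j(d)-d|\le K/2$ on $|d|<D/2$, and $D>K$. So the odd analytic function $\varphi_j$ is not identically zero, and it cannot be constant on any interval. The resistances affect the shape of the teeth but not their positions. The smooth curves found for this protocol in Ref. [6] must break into teeth as $\tau$ or $|s|$ increases.

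For slow driving, the hidden box flattens each tooth:

$$\varphi_0(d)/d\le1. \tag{18}$$

To prove this, take $d>0$, so that $\theta>0$ and $\chi=0$. Use the variables $(1-n_1,n_2)$. The dynamics is attractive in these variables, since $\Gamma_i$ is decreasing and $K>0$, and the potential $\theta a'n_1$ is increasing. Coupling two copies monotonically [17] in the Feynman–Kac formula shows that $r_u$ is increasing.

Detailed balance gives $p_u\propto\pi_ur_u^2$. Under $\pi_u$ the two variables are positively correlated, so increasing functions of them have non-negative covariance. Hence

$$\int_0^1\langle n_2\rangle_{p_u}du\ \ge\ \int_0^1\langle n_2\rangle_{\pi_u}du=\tfrac12. \tag{19}$$

Inserting this in Eq. (13) with $b'<0$ proves Eq. (18) for $d>0$. Oddness covers $d<0$.

## V. DOUBLE DRIVE

Next we take identical boxes with $J<E_C$, and the protocol $n_{g_1}=u$, $n_{g_2}=1-u$. Now

$$a+b=-K,\qquad b'=-a'=D=2\beta E_C-K,$$

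$$\mathcal C_0=\{K/2,\pm(\beta E_C-K/2)\}+K\mathbb Z.$$

The symmetry of Sec. IV still holds, and $D>K$. So Eq. (17) holds here too, and so does Eq. (19). This time the teeth are steepened:

$$1\le\varphi_0(d)/d\le2. \tag{20}$$

Take $d>0$. The lower bound follows from Eqs. (13) and (19), because $b'>0$.

For the upper bound, note that $(0,0)$ and $(1,1)$ have the same energy and the same rates to the other two states. With $\gamma=\Gamma(a)+\Gamma(b)$, the eigenvalue equation gives

$$(\lambda_u+\gamma)\,r_u(0,0)=(\lambda_u+\gamma+\theta D)\,r_u(1,1).$$

Thus $p_u(1,1)\le p_u(0,0)$, that is, $\langle n_2\rangle_{p_u}-\frac12\le\frac12-\langle n_1\rangle_{p_u}$. Multiplied by $D$ and integrated over $u$, the right side equals $d$. Equation (13) then gives $\varphi_0(d)\le2d$.

The central slope can be written out. The variable $n_1+n_2-1$ relaxes at the single rate $\gamma$. The variable $n_1-n_2$ is a three-state birth–death chain, and the two are uncorrelated by symmetry. With $Z=2+e^{-a}+e^{-b}$, their integrated autocorrelations are

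$$G_+=\frac{2}{Z\gamma},\qquad G_-=\frac{2}{Z^3}\left[\frac{e^{-2a}(1+e^{-b})^2}{\Gamma(a)}+\frac{e^{-2b}(1+e^{-a})^2}{\Gamma(b)}\right].$$

Equation (12) becomes

$$\alpha_0=\frac{2\int_0^1G_-\,du}{\int_0^1(G_++G_-)\,du}.$$

Suppose that $E_C/J$ is an integer, as it is for the couplings $J/E_C=0.1$ and $0.5$ of Ref. [6]. Then $\mathcal C_0=K/2+K\mathbb Z$. On $0<s<K$ the slow-driving limit is $\varphi_0(s-K/2)$, and this repeats periodically. By Eq. (20) it is **negative on $(0,\beta J/2)$ and positive on $(\beta J/2,\beta J)$. It drops by an amount between $\beta J$ and $2\beta J$ at each multiple of $\beta J$.**

This accounts for the negativity seen in Ref. [6], and for its range widening with $J$. It also identifies the oscillation seen there as a rounded sawtooth. If the abscissa of Ref. [6] is read in units of $\beta E_C$, the drop at $s=\beta J$ falls where the single-jump approximation was reported to fail.

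## VI. CONCLUSIONS

We have found the law that replaces the Crooks relation when one of two coupled boxes is ignored. The ratio is a sawtooth of period $\beta J$, with teeth computed from a $4\times4$ eigenvalue problem. One formula covers both slow driving and the far tails at finite duration, and in the tails the teeth have unit slope. For larger systems, the slow-driving limit depends on whether the interaction energies are commensurate.

The results have limits. We have not evaluated the constants, so we claim no numerical accuracy at the durations simulated in Ref. [6]. We do not claim that the exponent $1/4$ is optimal, and we have not described the rounding of the jumps. The far-tail law is proved only for two boxes. Since the tails are rarely sampled, slow double driving is the most promising regime for an experimental test.

## APPENDIX I: TILTED DYNAMICS

Below, $c$ and $C$ denote positive constants that depend only on the model and on $\kappa,\tau_0,j_0$. Put $R=1+|j|$, so that $T=\tau R$. Call $(w,j)$ *admissible* if $w\in[w_-+\kappa,w_+-\kappa]$ and either $|j|\le j_0$ or the system is two boxes.

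For two boxes we build $M_u$ with $\hat\omega=\pm K/4$ on every edge, the sign being that of the direction around the cycle (6). The difference $\omega-\hat\omega$ is a gradient, so this is a diagonal similarity transformation and leaves $\lambda_u$ and $p_u$ unchanged. In all other cases $\hat\omega=\omega$. The sum $\hat\Omega$ of $\hat\omega$ along a path satisfies

$$|\hat\Omega-\Omega|+|\hat\Omega-S|\le C.$$

**Lemma 1.** *The function $\Lambda$ is analytic and even in $\chi$. Its Hessian in $(\theta,\chi)$ is positive definite. For $w_-<w<w_+$, the supremum in Eq. (10) is attained at a unique point $(\theta,\chi)$.*

*If $(w,j)$ is admissible, then $|\theta|\le CR$ and $|\chi|\le C(1+\log R)$. Moreover, the matrices*

$$R^{-1}M_u(\theta+R\theta',\ \chi+\chi',\ R\zeta'),\qquad |\theta'|,|\chi'|,|\zeta'|\le1, \tag{A1}$$

*lie in a fixed compact family of irreducible matrices.*

*Finally, there is an $R_0\geq1+j_0$ with the following properties. For $R\le R_0$, all allowed off-diagonal entries of $M_u$ are at least $c$. For two boxes and $R>R_0$, the entries in the direction ${\rm sgn}\,\chi$ are at least $cR$, and ${\rm sgn}(\chi)\,\partial_\chi\lambda_u\ge cR$.*

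*Proof.* Analyticity holds because the Perron eigenvalue is simple. Detailed balance makes $M_u(-\chi)$ similar to the transpose of $M_u(\chi)$, which gives evenness.

Put $q_u(x,x')=M_u(x,x')r_u(x')/r_u(x)$. These are rates with stationary law $p_u$. Differentiate the identity $\lambda_u=(M_ur_u)(x)/r_u(x)$ twice along a direction $(\dot\theta,\dot\chi)$, and average over $p_u$. With $\psi=\dot r_u/r_u$, this gives

$$\ddot\lambda_u=\sum_{x\neq x'}p_u(x)\,q_u(x,x')\,[\dot\chi\,\hat\omega(x,x')+\psi(x')-\psi(x)]^2.$$

Suppose this vanishes. Then every bracket vanishes, and summing around a loop with $\Omega\ne0$ gives $\dot\chi=0$. The once-differentiated identity then reads $\dot\lambda_u=\dot\theta\,\partial_uA(x_1,u)$ for all $x_1$. By (H2), $\dot\theta=0$.

Now set $\zeta=0$. The Perron eigenvalue is at least each diagonal entry, so

$$\Lambda-\theta w\ge\kappa|\theta|-C. \tag{A2}$$

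It is also at least the smallest diagonal entry plus the geometric mean of the entries along any loop. Choosing a loop with $\Omega\neq0$ and $\chi\Omega\geq0$ gives $\Lambda\ge ce^{c|\chi|}-C|\theta|-C$. A convex combination of the two bounds yields

$$\Lambda-\theta w\ge c\,(|\theta|+e^{c|\chi|})-C.$$

The supremum is therefore attained, and the maximizer is bounded when $|j|\le j_0$. This proves the lemma for bounded $j$.

For two boxes, put $\varrho=e^{K|\chi|/4}$. The maximizing $\theta$ minimizes $\Lambda-\theta w$ at fixed $\chi$. So Eq. (A2) gives $\kappa|\theta|-C\le\Lambda(0,\chi,0)\le C\varrho$.

Hence $M_u/\varrho$ belongs to a family with the compact parameters $u$, $\theta/\varrho$ and $1/\varrho\in[0,1]$. At $1/\varrho=0$ only a one-way cycle remains off the diagonal. This is still irreducible, and it carries a non-zero current. By continuity, $|\partial_\chi\lambda_u|\le C\varrho$ always, and ${\rm sgn}(\chi)\,\partial_\chi\lambda_u\ge c\varrho$ for large $\varrho$. Since $j=\partial_\chi\Lambda$, we obtain $cR\le\varrho\le CR$. The remaining claims follow. ∎

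We call the tilts in (A1) *controlled*. By compactness, their normalized eigenvectors are bounded above and below and have bounded $u$-derivatives. Also, $\lambda_u/R$ has bounded first and second derivatives in $(\theta',\chi',\zeta')$. In particular,

$$\Lambda(\theta+R\theta',\chi,R\zeta')\le\Lambda(\theta,\chi,0)+R\,[\theta'w+\zeta'\Phi_j(w)+C(\theta'^2+\zeta'^2)]. \tag{A3}$$

Taking $\theta'=c(w'-w)$ and $\zeta'=0$ gives, for $w'\in[w_-,w_+]$,

$$I_j(w')\ge I_j(w)+\theta(w'-w)+cR(w'-w)^2. \tag{A4}$$

**Lemma 2.** *Let $\mathbb P$ be the forward path law. Let $\mathbb Q$ be the Markov law with initial distribution $\pi_0$ and rates $\tau q_u$ in the time $u$. Then*

$$e^{\tau\theta W+\chi\hat\Omega+\tau\zeta\sigma}\,d\mathbb P=e^{\tau\Lambda}\,\Xi\,d\mathbb Q, \tag{A5}$$

$$\Xi=\frac{r_0(x(0))}{r_1(x(1))}\exp\int_0^1(\partial_u\log r_u)(x(u))\,du.$$

*For controlled tilts, $c\le\Xi\le C$ and the rates of $\mathbb Q$ are at most $CT$. The same holds on any initial time interval.*

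*Proof.* The ratio of jump factors in $d\mathbb Q/d\mathbb P$ is $e^{\chi\hat\Omega}\prod r_u(x')/r_u(x)$. The product telescopes to $\Xi^{-1}$. By the eigenvalue equation,

$$\sum_{x'}(q_u-k_u)(x,x')=\lambda_u-\theta\,\partial_uA-\zeta g.$$

So the ratio of survival factors is $e^{-\tau\Lambda+\tau\theta W+\tau\zeta\sigma}$. The bounds follow from Lemma 1. ∎

## APPENDIX II: DENSITY ESTIMATES

Fix a sequence of states containing a visible jump. By (H2), $S$ is a smooth function of the jump times with non-vanishing gradient. Hence $\delta(S-s)$ is well defined for every $s$. It can be integrated out along any direction in which $S$ has a non-zero derivative. We write $\mathbb Q[\cdot]$ for an average under $\mathbb Q$, and we take $T$ large.

**Lemma 3.**

*(i) For every controlled tilt, $\mathbb Q[\delta(S-s)]\le CT^2$.*

*(ii) Let $\mathcal V=K\mathbb Z$ and $s=\tau j$. Let $w$ be a candidate with $(w,j)$ admissible. For the maximizing tilt,*

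$$\mathbb Q[\delta(S-s)\,\mathbf 1_{W=w}]\ge e^{-C\sqrt T}.$$

*(iii) Let $\mathcal V$ be dense, $s=\tau j$ and $|j|\le j_0$. Use the maximizing tilt at $w_j^*$. For every small $\eta>0$ and all $T\ge T_\eta$,*

$$\mathbb Q[\delta(S-s)]\ge e^{-C\eta T},$$

*with $C$ independent of $\eta$.*

*Proof of (i).* Integrate the delta function over the time $u$ of the last visible jump, and bound the probability of no later visible jump by one. Let $\Delta_e(u)$ be the heat released along a visible edge $e$ at time $u$.

The density is then at most the expectation of a sum of terms $\tau q_u(e)/|\Delta_e'(u)|\le CT$. There is one term for each pair $(e,u)$ at which the heat accumulated before $u$, plus $\Delta_e(u)$, equals $s$. Between consecutive jumps the accumulated heat is constant, while $\Delta_e$ is strictly monotonic. So each edge contributes at most once in each such interval. The expected number of intervals is at most $CT$.

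*Proof of (ii).* We let the process run freely until time $1-h$, and then steer it exactly onto the target. Put $h=C_1T^{-1/2}$ and $N=Th$, with $C_1$ chosen below.

*Step 1: the free part.* Because $w$ is a candidate, there are values of $x_1(0)$, of $x_1(1)$ and of $\Omega\in K\mathbb Z$ for which $S=s$ is equivalent to $W=w$. This target value of $\Omega$ is $s+O(1)$. The required initial state has probability at least $c$.

Let $W_h$ and $\hat\Omega_h$ be the amounts accumulated on $[0,1-h]$. Compare Eq. (A5) on this interval for the given tilt and for the tilts shifted by $\theta'=\pm T^{-1/2}$ or by $\chi'=\pm T^{-1/2}$. Taylor's formula shows that both

$$\sqrt T\Big(W_h-\int_0^{1-h}\partial_\theta\lambda_u\,du\Big)\qquad\text{and}\qquad\frac1{\sqrt T}\Big(\hat\Omega_h-\tau\int_0^{1-h}\partial_\chi\lambda_u\,du\Big)$$

have bounded two-sided exponential moments. With probability at least $c$, the path therefore starts correctly and both quantities are at most $C_0$ in modulus. The constant $C_0$ does not depend on $C_1$. We condition on any such path.

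*Step 2: what remains to be supplied.* We have $\partial_\theta\Lambda=w$ and $\tau\partial_\chi\Lambda=s$. So the increments required on $[1-h,1]$ are

$$\Delta W=\int_{1-h}^1\partial_\theta\lambda_u\,du+O(C_0T^{-1/2}),\qquad \Delta\Omega=\tau\int_{1-h}^1\partial_\chi\lambda_u\,du+O(C_0\sqrt T),$$

with $\Delta\Omega\in K\mathbb Z$.

Let $\nu_-<\nu_+$ be the extreme values of $\partial_uA(\cdot,1)$, attained at $\xi_-$ and $\xi_+$. We have $\partial_\theta\lambda_u=\langle\partial_uA\rangle_{p_u}$ and $p_u\ge c$. Hence, for large $C_1$ and small $h$,

$$\nu_-+c\le\Delta W/h\le\nu_+-c,\qquad|\Delta\Omega|\le CN. \tag{A6}$$

For two boxes with $R>R_0$, Lemma 1 also gives ${\rm sgn}(\chi)\,\Delta\Omega\ge cN$.

*Step 3: steering.* Choose a sequence of jumps in three groups.

1. The first group leads from the current state to a state with $x_1=\xi_-$. It includes as many loops with $\Omega=\pm K$ as are needed to make the total increment of all three groups equal to $\Delta\Omega$.
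2. The second group leads to a state with $x_1=\xi_+$.
3. The third group leads to the required final value of $x_1$.

The first group has at most $CN$ jumps, and the other two have bounded length. Every jump can be chosen to have rate at least $cT$. For two boxes with $R>R_0$, this means using only jumps in the direction ${\rm sgn}\,\chi$, which the last statement of Step 2 allows.

Place the first group in the first $\varepsilon h$ of the window and the third group in the last $\varepsilon h$. Start the second group at a time $v$ and complete it within $\varepsilon h$.

Now shift the second group rigidly between the other two. The work done in the window then moves from $h\nu_+$ to $h\nu_-$, up to errors $O(\varepsilon h+h^2)$. Its derivative in $v$ is $\nu_--\nu_++O(h)$. Fix $\varepsilon$ small. By Eq. (A6), for every arrangement of the other jump times, exactly one value of $v$ gives $W=w$.

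*Step 4: the weight.* Integrating the delta function over $v$ gives a factor of at least $c$. If the first group has $n\le CN$ jumps, it contributes at least

$$\frac{(c\varepsilon N)^n}{n!}\ge e^{-CN}.$$

The other two groups contribute at least $c$, and the survival factor is at least $e^{-CN}$. Since $N=C_1\sqrt T$, this proves (ii).

*Proof of (iii).* Repeat the construction with $h=C_1\eta$ and any endpoints. Use one fixed loop with $\Omega>0$, and a second loop with $0<\Omega<\eta$. Traverse the first at most $CN$ times, in either direction, and the second at most $C_\eta$ times. In this way we can choose $\Omega$ so that the value of $W$ needed for $S=s$ lies within $\eta$ of $w_j^*$.

For $T\ge T_\eta$, the number of jumps is at most $CN$ and Eq. (A6) holds, with $C_1$ and $C$ independent of $\eta$. Steps 3 and 4 then apply with $N=C_1\eta T$. ∎

## APPENDIX III: PROOFS OF THE THEOREM AND OF COROLLARY 2

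On the event $S=s$ we have $\chi\hat\Omega=\tau\chi j+O(|\chi|)$. Also $|\chi|\le C\log T$, because $R\le T/\tau_0$. Take a controlled tilt, and an event $\mathcal A$ on which $\theta W+\zeta\sigma\ge m$. Lemmas 2 and 3(i) give

$$\langle\delta(S-s)\mathbf 1_{\mathcal A}\rangle\le T^C\exp\{-\tau[m+\chi j-\Lambda(\theta,\chi,\zeta)]\}. \tag{A7}$$

*Part (a).* Lemmas 2 and 3(ii) give

$$P(s)\ge\exp\{-\tau I_j(\hat w)-C\sqrt T\}. \tag{A8}$$

We first exclude the other candidates. Let $[w^<,w^>]$ be the interval on which $I_j\le I_j(\hat w)$. By regularity, its endpoints are admissible and $I_j$ equals $I_j(\hat w)$ at both. Every other candidate lies at least $\kappa$ outside this interval.

The maximizer at $w^>$ has $\theta=I_j'(w^>)\ge0$. Apply Eq. (A7) to the event $W\ge w^>+\kappa$, with this $\theta$ increased by $R\theta'$, where $\theta'>0$. By Eq. (A3), the square bracket in Eq. (A7) is at least

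$$I_j(\hat w)+R(\kappa\theta'-C\theta'^2).$$

Choose $\theta'$ small, and treat $w^<$ in the same way. This gives

$$\langle\delta(S-s)\mathbf 1_{W\ne\hat w}\rangle\le T^Ce^{-\tau I_j(\hat w)-cT}. \tag{A9}$$

Next we control $\sigma$. For $0<\rho\le1$, apply Eq. (A7) to the two events

$$W=\hat w,\qquad \pm(\sigma-\Phi_j(\hat w))\ge\rho.$$

Use the maximizer at $\hat w$, with $\zeta=\pm cR\rho$. Equation (A3) gives

$$\langle\delta(S-s)\mathbf 1_{W=\hat w}\mathbf 1_{|\sigma-\Phi_j(\hat w)|\ge\rho}\rangle\le T^Ce^{-\tau I_j(\hat w)-cT\rho^2}. \tag{A10}$$

Take $\rho=C_2T^{-1/4}$ with $C_2$ large. Equations (A8)–(A10) show that, given $S=s$, the probability of $|\sigma-\Phi_j(\hat w)|\ge\rho$ is at most $e^{-\sqrt T}$. Since $\sigma$ is bounded, Eq. (8) yields Eq. (11).

*Part (b).* The maximizer at $w_j^*$ has $\theta=0$. Since $p_u>0$, the point $w_j^*$ stays in a compact subset of $(w_-,w_+)$ for $|j|\le j_0$. Lemmas 2 and 3(iii) give

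$$P(s)\ge e^{-\tau I_j(w_j^*)-C\eta T}.$$

Because $\theta=0$, the bound (A10) holds at $w_j^*$ with no restriction on $W$. Taking $\rho=C_2\sqrt\eta$ gives $|f(s)-\Phi_j(w_j^*)|\le C\sqrt\eta$ for all large $\tau$, uniformly in $|j|\le j_0$. Since $\eta$ is arbitrary, part (b) follows. ∎

*Corollary 2.* Here $\tau$ is fixed and $R\to\infty$. Form $M_u^0$ from $M_u(\theta,\chi,0)$ by keeping only the diagonal term $\theta a'n_1$ and the entries in the direction ${\rm sgn}\,\chi$. Then $M_u-M_u^0=O(1)$. After division by $R$, both matrices lie in a compact irreducible family. So their Perron eigenvalues differ by $O(1)$, and their vectors $p_u$ differ by $O(1/R)$.

The process associated with $M_u^0$ is a one-way cycle with escape rates $\lambda_u^0-\theta a'n_1$. Its stationary law is inversely proportional to these rates, which do not depend on $n_2$. Hence $\langle n_2\rangle_{p_u}=\frac12+O(1/R)$, and Eq. (13) gives

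$$\varphi_j(d)=\sigma_\infty+d+O(1/R). \tag{A11}$$

It remains to identify the cheapest candidate. The characteristic equation of $M_u^0$ is

$$\lambda^2(\lambda-\theta a')^2=\varrho^4\Pi_u.$$

So $\lambda_u^0-\theta a'/2$ is even in $\theta$, and $\Lambda-\theta\Delta a/2$ is even in $\theta$ up to $O(1)$. Substituting $-\theta$ for the maximizer in Eq. (10) shows that $I_j(\Delta a/2+d)$ is even in $d$ up to $O(1)$. This holds uniformly on $|d|\le D/2-\kappa/2$.

By Eq. (A4), the even part of this function grows by at least $cR\kappa^2$ when $|d|$ increases by $\kappa/4$. For large $R$, the sublevel interval of the candidate $\Delta a/2+d(s)$ is therefore contained in

$$|w-\Delta a/2|\le|d(s)|+\kappa/4.$$

Since $s$ is $\kappa$-separated, all other candidates, and both points $w_\pm$, lie at distance at least $|d(s)|+\kappa$ from $\Delta a/2$. Thus $s$ is $\kappa/2$-regular, with $\hat w=\Delta a/2+d(s)$. Equations (11) and (A11) give Eq. (15). ∎
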